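# A short proof of the noncommutative Jodeit theorem by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poissel proved that a continuous homomorphism of locally compact groups pushes compactly supported symbols of $L^p$–$L^q$ Fourier multipliers forward to symbols of the same type, for all $p$ and $q$, if and only if it is open. His proof uses transference and pullback theorems for completely bounded Schur multipliers. We give a short proof, in full generality, whose key step is that a product of positive definite functions is positive definite. We also determine which individual pairs $(p,q)$ force openness.

## 1. Introduction

Let $\pi:G\to H$ be a continuous homomorphism of arbitrary locally compact groups. The pushforward of a compactly supported distribution $m$ on $G$ is defined by $\langle\pi_*m,f\rangle=\langle m,f\circ\pi\rangle$. Let $M^{p,q}(G)$ be the space of symbols of bounded Fourier multipliers $L^p(\widehat G)\to L^q(\widehat G)$. Its definition is recalled in Section 2.

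**Theorem 1** (Poissel [P]). *The following are equivalent.*

1. *The homomorphism $\pi$ is open.*
2. *For every compact $K\subset G$ there is a constant $C_K$ such that, for all $p,q\in[1,\infty]$ and all $m\in M^{p,q}(G)$ supported in $K$, we have $\pi_*m\in M^{p,q}(H)$ and*
$$\|\pi_*m\|_{M^{p,q}(H)}\le C_K\|m\|_{M^{p,q}(G)}.$$

### Previous work

The case $\mathbf R^d\to\mathbf T^d$ goes back to Jodeit [J]. Using a cutoff and interpolation, Poissel [P, §4.1] reduces (1)⇒(2) to a statement about Fourier algebras:
$$\pi_*\big(A(G)\cap C_c(G)\big)\subset A(H)\qquad\text{when $\pi$ is open.}\tag{$*$}$$
This is the substance of the theorem. I know of three earlier approaches to it.

- **Schur multipliers.** The proof in [P, §§4.2–4.3] uses a local Schur–Fourier transference theorem and a pullback theorem for completely bounded Schur multipliers. The latter is proved using projective limits of probability spaces.

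- **Tensor products.** The inclusion $(*)$ also follows from Spronk's theorem on Feichtinger's algebra [S, Theorem 3.6], which was inspired by work of Lohoué; see also [OS]. Together with Poissel's reduction, this gives a second proof. Without its operator space refinements, the argument has three steps. One shows that the image of $L^2(E)\widehat\otimes L^2(E)$ in $A(G)$ is an ideal for compact $E$. One proves $L^2$ bounds for two averaging maps. One then checks that the tensor product of these maps induces $\pi_*$.

- **Positivity, in special cases.** Poissel notes that $(*)$ is easy if $\pi_*$ preserves compactly supported continuous positive definite functions. He proves that, for open $\pi$, this happens exactly when $\ker\pi$ is amenable and the modular functions satisfy $\Delta_G=\Delta_H\circ\pi$ [P, §5.3]. He concludes that the easy argument does not work for general groups.

### What is new

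We show that a positivity argument works for every open homomorphism. The map $\pi_*$ itself need not preserve positive definiteness, because we are free to choose the cutoff. For every $c\in C_c(G)$, the map
$$u\longmapsto\pi_*\big((\Delta_H^{1/2}\circ\pi)\cdot(c^**c)\cdot u\big)$$
does preserve it. The verification is the single line (3.1) below, and polarization then gives all the cutoffs we need.

This line replaces both the Schur multiplier theory and the tensor product argument. The only estimate needed to finish the proof of $(*)$ is $|u|\le u(e)$ for positive definite $u$.

The cutoff-and-interpolation scheme, and the idea of testing necessity at $p=q=1$, are Poissel's. We prove these steps in full, and use no lemma of [P] or [S]. The whole proof of Theorem 1 is in Section 3.

Section 4 is a complement, not needed for Theorem 1. It shows that any single pair $(p,q)\neq(1,\infty)$ with $M^{p,q}(G)\ne\{0\}$ already forces openness, whereas the pair $(1,\infty)$ imposes no condition on $\pi$.

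## 2. Definitions and standard facts

Integrals are taken with respect to left Haar measures, with $\int c(yx)\,dy=\Delta_G(x)^{-1}\int c$. For $c\in C_c(G)$ put $c^*(x)=\Delta_G(x)^{-1}\overline{c(x^{-1})}$, so that
$$(c^**c)(x)=\int_G\overline{c(y)}\,c(yx)\,dy .$$

**Test functions.** Let $\mathscr D(G)\subset C_c(G)$ be Bruhat's space of test functions [B]. For a Lie group it is $C_c^\infty(G)$. It contains the usual bump functions, and it is stable under products and under convolution with compactly supported measures. If $\varphi\in\mathscr D(G)$ and $f\in\mathscr D(H)$, then $\varphi\cdot(f\circ\pi)\in\mathscr D(G)$.

**The Fourier algebra.** The space $A(G)$ consists of the coefficients $u=\langle\lambda(\cdot)\xi\mid\eta\rangle$ of the left regular representation, with norm $\|u\|_A=\inf\|\xi\|\|\eta\|\ge\sup|u|$. It is a Banach algebra under pointwise multiplication, and $\mathscr D(G)$ is a dense subspace [E]. Both $A(G)$ and its dual $A'(G)$ are regarded as spaces of distributions.

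If $f\in A(G)\cap A'(G)$, the duality pairing satisfies
$$\langle f,v\rangle=\int_G fv\qquad\text{for all }v\in A(G)\cap C_c(G).\tag{2.1}$$
For test functions $v$ this is the definition. In general, approximate $v$ in $A(G)$ by test functions, and multiply them by a fixed test function equal to $1$ on $\operatorname{supp}v$.

**Multipliers.** We use the conventions of [P, §§3.2–3.3]. Using complex interpolation, put
$$X_\infty(G)=A'(G),\qquad X_1(G)=A(G),\qquad X_p(G)=[A'(G),A(G)]_{1/p}\quad(1<p<\infty).$$
These are the spaces $L^p(\widehat G)$, viewed on $G$ through the Fourier transform. A distribution $m$ belongs to $M^{p,q}(G)$ if there is a constant $C$ such that
$$mf\in X_q(G)\quad\text{and}\quad\|mf\|_{X_q}\le C\|f\|_{X_p}\qquad\text{for all }f\in\mathscr D(G).$$
The least such $C$ is $\|m\|_{M^{p,q}(G)}$.

**Positive definite functions.** Let $P(G)$ be the set of bounded continuous functions $w$ such that
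$$\int_G w\cdot(c^**c)\ge0\qquad\text{for all }c\in C_c(G).\tag{2.2}$$

We use four textbook facts.

**(F1)** The elements of $P(G)$ are the functions $\langle\sigma(\cdot)\xi\mid\xi\rangle$, where $\sigma$ is a continuous unitary representation [F, §3.3]. Hence they satisfy $|w|\le w(e)$, and positive definiteness is preserved by products and by pullback along continuous homomorphisms. Taking for $\sigma$ the right regular representation shows that $\Delta_G^{1/2}\cdot(c^**c)\in P(G)$ for $c\in C_c(G)$.

**(F2)** If $w\in P(G)\cap C_c(G)$, then $w\in A(G)$ and $\|w\|_A=w(e)$. See [D, Theorem 13.8.6] or [E].

**(F3)** (Weil's formula [F, §2.6].) Suppose that $\pi$ is open with kernel $N$, so that $G/N$ is identified with an open subgroup of $H$. Then $\pi_*$ maps $C_c(G)$ into $C_c(H)$. For a suitable Haar measure on $N$, we have $(\pi_*v)(\pi(x))=\int_Nv(xn)\,dn$, and $\pi_*v$ vanishes off $\pi(G)$.

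**(F4)** A linear map between Banach couples with endpoint norms at most $B_0$ and $B_1$ has norm at most $B_0^{1-\theta}B_1^\theta$ between the complex interpolation spaces of index $\theta$ [BL, Theorem 4.1.2].

## 3. Proof of Theorem 1

**Lemma.** *Let $\varphi=a*b$ with $a,b\in C_c(G)$, and put*
$$Tf=\varphi\cdot(f\circ\pi),\qquad Su=\pi_*(\varphi u).$$
*Then $T$ maps $A(H)$ boundedly into $A(G)$. If $\pi$ is open, then $S$ maps $A(G)$ boundedly into $A(H)$.*

*Proof.* We polarize twice. First, a coefficient $u=\langle\lambda(\cdot)\xi\mid\eta\rangle$ with $\|\xi\|=\|\eta\|$ equals $\sum_{k=0}^3i^ku_k$, where the $u_k$ are positive definite and $\sum_ku_k(e)=2\|\xi\|\|\eta\|$. So it suffices to prove $\|Tf\|_A\le Cf(e)$ and $\|Su\|_A\le Cu(e)$ for $f\in P(H)$ and $u\in P(G)$.

Second, let $\chi:G\to(0,\infty)$ be any continuous homomorphism. Then $\varphi=\chi\cdot\big((a/\chi)*(b/\chi)\big)$ is a linear combination of four functions $\chi\cdot(c^**c)$ with $c\in C_c(G)$. Each of $S$ and $T$ depends linearly on $\varphi$. In treating either one, we may therefore assume that $\varphi=\chi\cdot(c^**c)$, with $\chi$ of our choice.

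For $T$, choose $\chi=\Delta_G^{1/2}$. Then $Tf\in P(G)\cap C_c(G)$ by (F1), and $\|Tf\|_A=\varphi(e)f(e)$ by (F2).

For $S$, choose $\chi=\Delta_H^{1/2}\circ\pi$. By (F3), $Su\in C_c(H)$. Given $d\in C_c(H)$, put $w=\Delta_H^{1/2}\cdot(d^**d)$. By (F1), $w\in P(H)$ and $u\cdot(w\circ\pi)\in P(G)$. Hence, by (2.2),
$$\int_H Su\cdot(d^**d)=\int_G u\cdot(w\circ\pi)\cdot(c^**c)\ \ge\ 0.\tag{3.1}$$
This says that $Su\in P(H)$. By (F2) and (F3), $Su\in A(H)$ and
$$\|Su\|_A=Su(e)=\int_N\varphi u\le u(e)\int_N|\varphi|.\qquad\square$$

**Proof of (1)⇒(2).** Let $K'$ be a compact neighbourhood of $K$. Choose $a,b\in\mathscr D(G)$ with $\int a=1$ and $b=1$ on $(\operatorname{supp}a)^{-1}K'$. Then $\varphi=a*b$ is a test function equal to $1$ on $K'$. Let $S$ and $T$ be the operators of the Lemma, and let $B$ be the larger of their norms. By the definition of $\pi_*$,
$$\int_H Su\cdot f=\int_G u\cdot Tf\qquad(u\in A(G),\ f\in A(H)).\tag{3.2}$$

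Define $S$ on $A'(G)$ as the transpose of $T$, and $T$ on $A'(H)$ as the transpose of $S$. By (2.1) and (3.2), the old and new definitions agree on $A\cap A'$. So (F4) shows that, for every $r\in[1,\infty]$, the maps
$$T:X_r(H)\to X_r(G)\qquad\text{and}\qquad S:X_r(G)\to X_r(H)$$
have norm at most $B$.

Let $m\in M^{p,q}(G)$ be supported in $K$, and let $f,g\in\mathscr D(H)$. Then $Tf,Tg\in\mathscr D(G)$. Since $\varphi=1$ near $K$,
$$\langle(\pi_*m)f,g\rangle=\langle m,(fg)\circ\pi\rangle=\langle m\cdot Tf,Tg\rangle.\tag{3.3}$$
Thus $(\pi_*m)f=S(m\cdot Tf)$. This distribution lies in $X_q(H)$, and
$$\|(\pi_*m)f\|_{X_q}\le B^2\,\|m\|_{M^{p,q}(G)}\,\|f\|_{X_p}.$$
So (2) holds with $C_K=B^2$, which does not depend on $p$ or $q$. $\square$

**Proof of (2)⇒(1).** Let $V$ be a compact neighbourhood of $e$ in $G$. Choose $m\in\mathscr D(G)$ supported in $V$ with $\int m=1$. Since $A(G)$ is a Banach algebra, $m\in M^{1,1}(G)$. Hence $\pi_*m\in M^{1,1}(H)$.

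The distribution $\pi_*m$ is supported in $\pi(V)$. Taking $f\in\mathscr D(H)$ equal to $1$ near $\pi(V)$, we get $\pi_*m=(\pi_*m)f\in A(H)$. So $\pi_*m$ is a continuous function of integral $1$ that vanishes off $\pi(V)$. Therefore $\pi(V)$ has nonempty interior, and $\pi(VV^{-1})$ is a neighbourhood of $e$. Every neighbourhood of $e$ in $G$ contains such a set $VV^{-1}$, so $\pi$ is open. $\square$

**Remark.** The proof shows why amenability plays no role. For a general $\psi\in P(G)\cap C_c(G)$, the function $\Delta_G^{-1/2}\psi$ is positive in the reduced group C\*-algebra. It is positive in the full group C\*-algebra for all such $\psi$ only when $G$ is amenable [V]. By contrast, $c^**c$ is always positive in the full C\*-algebra, and this is what (3.1) uses.

## 4. Complement: one pair of exponents suffices

**Theorem 2.** *Fix $p,q\in[1,\infty]$ such that $M^{p,q}(G)\ne\{0\}$. Then $\pi_*$ maps every compactly supported element of $M^{p,q}(G)$ into $M^{p,q}(H)$ if and only if $\pi$ is open or $(p,q)=(1,\infty)$.*

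*Proof.* If $\pi$ is open, apply Theorem 1. Suppose that $(p,q)=(1,\infty)$. Neither (3.3) nor the boundedness of $T:A(H)\to A(G)$ uses openness, and together they give
$$|\langle(\pi_*m)f,g\rangle|\le\|T\|^2\,\|m\|_{M^{1,\infty}(G)}\,\|f\|_A\,\|g\|_A .$$
Thus $\pi_*m\in M^{1,\infty}(H)$.

Conversely, assume the mapping property with $(p,q)\ne(1,\infty)$. Then $s=1-\frac1p+\frac1q$ lies in $(0,2]$. We write $|\cdot|$ for Haar measure on $H$.

*Step 1: a symbol of mass one.* Choose $m_0\in M^{p,q}(G)$ and $\psi\in\mathscr D(G)$ with $\langle m_0,\psi\rangle=1$. Multiplication by $\psi$ is bounded on $A(G)$, hence on $A'(G)$ and on $X_p(G)$. So $m=\psi m_0$ is a compactly supported element of $M^{p,q}(G)$ with $\langle m,1\rangle=1$. Let $V$ be a compact neighbourhood of $\{e\}\cup\operatorname{supp}m$, and put $E=\pi(V)$.

*Step 2: a lower bound.* Let $f\in\mathscr D(H)$ equal $1$ on $E$. Since $\|f\|_{A'}\le\|f\|_{L^1}$, applying (F4) to the maps $z\mapsto zf$ and $v\mapsto\langle v,f\rangle$ gives
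$$\|f\|_{X_p}\le\|f\|_{L^1}^{1-1/p}\|f\|_A^{1/p},\qquad|\langle v,f\rangle|\le\|v\|_{X_q}\,\|f\|_A^{1-1/q}\|f\|_{L^1}^{1/q}.$$
Taking $v=(\pi_*m)f$, we obtain
$$1=\langle\pi_*m,f^2\rangle\le\|\pi_*m\|_{M^{p,q}(H)}\,\|f\|_A^{2-s}\,\|f\|_{L^1}^{s}.\tag{4.1}$$

*Step 3: $E$ has positive measure.* Cover $V^2$ by $n$ left translates of $V$. Let $U$ be a compact neighbourhood of $e$ in $H$, and put $L=EU$. Then $|L|>0$ and $|EL|\le n|L|$. Choose $\alpha\in\mathscr D(H)$ with $\mathbf 1_{EL}\le\alpha\le1$ and $\int\alpha\le2n|L|$. Put
$$f(x)=\frac1{|L|}\int_L\alpha(xy)\,dy=\frac1{|L|}\langle\lambda(x)\mathbf 1_L\mid\alpha\rangle .$$
This is a test function equal to $1$ on $E$, and
$$\|f\|_A\le\sqrt{2n},\qquad\|f\|_{L^1}\le2n\int_{EU}\Delta_H^{-1}.$$
If $|E|=0$, the last integral tends to $0$ as $U$ shrinks to $\{e\}$. This contradicts (4.1), so $|E|>0$.

*Step 4: openness.* We finish with the classical Steinhaus–Weil argument; compare [CLL, Lemma 2.2]. Let $W$ be a compact neighbourhood of $e$ in $G$. Finitely many left translates of $W$ cover $V$, so $|\pi(W)|>0$. The continuous function $x\mapsto|\pi(W)\cap x\pi(W)|$ is then positive at $e$ and vanishes off $\pi(WW^{-1})$. Thus $\pi(WW^{-1})$ is a neighbourhood of $e$, and $\pi$ is open. $\square$

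## References

[BL] J. Bergh and J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[B] F. Bruhat, Distributions sur un groupe localement compact et applications à l'étude des représentations des groupes $p$-adiques, *Bull. Soc. Math. France* 89 (1961), 43–75.

[CLL] M. G. Cowling, J. Li and C.-W. Liang, The Brascamp–Lieb inequality on compact Lie groups and its extinction on homogeneous Lie groups, arXiv:2602.10647.

[D] J. Dixmier, *Les C\*-algèbres et leurs représentations*, 2nd ed., Gauthier-Villars, 1969.

[E] P. Eymard, L'algèbre de Fourier d'un groupe localement compact, *Bull. Soc. Math. France* 92 (1964), 181–236.

[F] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.

[J] M. Jodeit Jr., Restrictions and extensions of Fourier multipliers, *Studia Math.* 34 (1970), 215–226.

[OS] S. Öztop and N. Spronk, $p$-Operator space structure on Feichtinger–Figà-Talamanca–Herz Segal algebras, arXiv:1208.2072.

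[P] P. Poissel, On a theorem of M. Jodeit Jr. on pushforwards of Fourier multipliers, arXiv preprint, March 2026.

[S] N. Spronk, Operator space structure on Feichtinger's Segal algebra, *J. Funct. Anal.* 248 (2007), 152–174; arXiv:math/0607299.

[V] A. Valette, On Godement's characterisation of amenability, *Bull. Austral. Math. Soc.* 57 (1998), 153–158.
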